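\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Poset-refined majorization for many summands]{Poset-refined majorization:\\ exact conditions and many summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guterman and Wolf refined Ky Fan's majorization relation for two Hermitian
matrices along a partial order, assuming that the change-of-basis matrix is a
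limit of LU-products. We replace this assumption by a necessary and sufficient
one, and do the same for the refined inequalities of Horn and von Neumann. We then
extend the Ky Fan relation to any number of summands, for all posets of width two
and for families of bases with a spanning property. As an application, the relation
holds for arbitrary sums, with arbitrary order-decreasing spectra, on binary tensor
products, symmetric squares and exterior squares. For $\wedge^r\C^n$ it holds for
all numbers of summands exactly when $\min\{r,n-r\}\le2$. We also decide it for
$\Sym^r\C^n$, except when $n=3$ and $r\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a finite poset, let $\alpha_1,\dots,\alpha_m:P\to\R$ be order-decreasing,
and let $D_{\alpha_j}$ be the corresponding diagonal matrices. We ask which
unitaries $V_j$ satisfy
\begin{equation}\label{eq:main}
 \lambda\Big(\sum_{j=1}^m V_jD_{\alpha_j}V_j^*\Big)\prec\alpha_1+\dots+\alpha_m .
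\end{equation}
If $P$ is a chain, this is Ky Fan's relation and always holds. For any $P$ the bound
is attained when the $V_j$ coincide. The main theorem of Guterman and Wolf
\cite[Thm.~1]{GW} proves \eqref{eq:main} for $m=2$ when $V_1^*V_2$ admits an
LU-approximation with respect to $P$.

We improve both the hypothesis and the number of summands. Theorem~\ref{thm:two}
gives the exact condition for $m=2$. Already for $P=[2]\times[2]$ it holds on a
nonempty open set of unitaries, whereas the LU-approximable ones form a null set.
Theorems~\ref{thm:width} and~\ref{thm:span} establish \eqref{eq:main} for all $m$ in
two general situations. Theorems~\ref{thm:yes} and~\ref{thm:no} then determine when
the relations for exterior and symmetric powers in \cite[Cor.~3]{GW} extend to more
summands:
\begin{center}\smallskip
\begin{tabular}{c|c|c}
 & true for every $m$ & false for $m=3$\\ \hline
 $\wedge^r\C^n$ & $\min\{r,n-r\}\le2$ & all other cases\\
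 $\Sym^r\C^n$ & $r\le2$, or $n\le2$, or $r=n=3$ & $r\ge3$ and $n\ge4$
\end{tabular}\smallskip
\end{center}
The case $\Sym^r\C^3$ with $r\ge4$ is left open.

The other closely related results concern tensor products of matrices. Alhejji
\cite{Al} treated two summands with two positive factors. Alhejji and Kelson-Packer
\cite{AK} and Guterman and Wolf \cite{GW} allowed any number of factors. Building on
Song and Chen \cite{SC}, the paper \cite{AK} also gives a counterexample with three
summands and three factors. Wolf and Zhou \cite{WZ} proved the remaining case of
two factors and any number of summands. For positive matrices, their theorem is
\eqref{eq:main} with $V_j=g_j\otimes h_j$ and spectra of product form
$\alpha_j(x,y)=a_j(x)b_j(y)$. Theorem~\ref{thm:yes}(a) removes the restriction to
product spectra.

\section{Preliminaries}

Our notation follows \cite{GW}. Matrices in $\C^{P\times P}$ are indexed by $P$, the
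standard basis is $(e_x)_{x\in P}$, and $C_{S,T}$ is the submatrix with rows $S$ and
columns $T$. Eigenvalues $\lambda(A)$ and singular values $\sigma(A)$ are listed
decreasingly, and $\lambda_{[k]}(A)$ is the sum of the first $k$ eigenvalues. The
trace norm is $\|\cdot\|_1$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.
Functions $f:P\to\R$ are treated as vectors, and $f(S)=\sum_{x\in S}f(x)$. The
symbols $\prec$, $\prec_w$ and $\prec_{\log}$ denote majorization, weak
majorization and log-majorization \cite{Bh}.

For Hermitian $X$, the trace of the positive part is
$\tr X_+=\max_{0\le E\le\id}\tr EX$. It is therefore sublinear in $X$ and does not
increase on passing to a principal submatrix. If $\tr X=f(P)$, then
\cite[Ch.~II]{Bh}
\begin{equation}\label{eq:tail}
 \lambda(X)\prec f\quad\Longleftrightarrow\quad
 \tr(X-t\id)_+\le\sum_{x\in P}(f(x)-t)_+\ \text{ for all }t\in\R .
\end{equation}

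\subsection*{Down-sets}
A function $\alpha$ is \emph{order-decreasing} if $x\le y$ implies
$\alpha(x)\ge\alpha(y)$. A set $I\subseteq P$ is a \emph{down-set} if its indicator
$1_I$ is order-decreasing, and we put $\Pi_I=D_{1_I}$. Every order-decreasing
function is a constant plus a nonnegative combination of indicators of down-sets.
The \emph{width} of $P$ is the largest size of an antichain.

A matrix $C$ is \emph{LU-approximable} if it is a limit of products $LU$, where
$L_{xy}=0$ unless $y\le x$ and $U_{xy}=0$ unless $x\le y$. We compare this property
with three conditions, each imposed for all down-sets $I,J$:
\begin{align}
 \rank C_{I,J}&\le|I\cap J|,\tag{C0}\label{C0}\\
 \|C_{I,J}\|_1&\le|I\cap J|,\tag{C1}\label{C1}\\
 \|C_{I,J}\|_2^2&\le|I\cap J|.\tag{C2}\label{C2}
\end{align}

\begin{lemma}\label{lem:rank}
For unitary $C$ we have: LU-approximable $\Rightarrow$ \eqref{C0} $\Rightarrow$
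\eqref{C1} $\Rightarrow$ \eqref{C2}. If \eqref{C0} holds, $|S|=|T|=k$ and
$\det C_{S,T}\ne0$, then
\begin{equation}\label{eq:count}
 |S\cap I|+|T\cap J|-k\le|I\cap J|\quad\text{for all down-sets }I,J.
\end{equation}
\end{lemma}
\begin{proof}
If $L_{xz}U_{zy}\neq0$ with $x\in I$ and $y\in J$, then $z\in I\cap J$. Hence
$(LU)_{I,J}=L_{I,I\cap J}U_{I\cap J,J}$ has rank at most $|I\cap J|$, and this bound
passes to limits. The next two implications hold because the singular values of
$C_{I,J}$ lie in $[0,1]$.

For \eqref{eq:count}, delete from the invertible matrix $C_{S,T}$ the $k-|S\cap I|$
rows outside $I$ and the $k-|T\cap J|$ columns outside $J$. What remains is a
submatrix of $C_{I,J}$ of rank at least $|S\cap I|+|T\cap J|-k$.
\end{proof}

\subsection*{Projections and exterior powers}

\begin{lemma}\label{lem:proj}
Orthogonal projections $E,F$ satisfy $\tr(E+F-\id)_+=\|EF\|_1$.
\end{lemma}
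\begin{proof}
The space is an orthogonal sum of jointly invariant lines and of jointly invariant
planes on which $E$ and $F$ have rank one \cite{Ha}. On a line the identity is clear.
On a plane in which the two ranges meet at an angle $\theta\in[0,\pi/2]$, the matrix
$E+F-\id$ has eigenvalues $\pm\cos\theta$, and $\|EF\|_1=\cos\theta$.
\end{proof}

Fix an enumeration of $P$. The vectors $e_S=\bigwedge_{x\in S}e_x$ with $|S|=k$ form
an orthonormal basis of $\wedge^k\C^P$. Writing $\hat V=\wedge^kV$, we have
$\langle\hat Ve_S,\hat We_T\rangle=\det(V^*W)_{S,T}$. The additive compound
$A^{[k]}=\frac{d}{dt}\wedge^k(\id+tA)|_{t=0}$ is linear in $A$. If $A=VD_\alpha V^*$
with $V$ unitary, then $A^{[k]}\hat Ve_S=\alpha(S)\hat Ve_S$. In particular,
$\lambda_{\max}(A^{[k]})=\lambda_{[k]}(A)$.

\section{Refined majorization from conditions on down-sets}

Each of the three conditions characterizes one of the inequalities in \cite{GW}.

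\begin{theorem}[Exact conditions for two matrices]\label{thm:two}
Let $C\in\C^{P\times P}$ be unitary.
\begin{enumerate}
\item[(a)] $\lambda(D_\alpha+CD_\beta C^*)\prec\alpha+\beta$ holds for all
order-decreasing $\alpha,\beta$ if and only if $C$ satisfies \eqref{C1}.
\item[(b)] $\sigma(D_\alpha CD_\beta)\prec_{\log}\alpha\beta$ holds for all
order-decreasing $\alpha,\beta\ge0$ if and only if $C$ satisfies \eqref{C0}.
\item[(c)] $\tr D_\alpha CD_\beta C^*\le\sum_x\alpha(x)\beta(x)$ holds for all
order-decreasing $\alpha,\beta$ if and only if $C$ satisfies \eqref{C2}.
\end{enumerate}
\end{theorem}

\emph{Remark:} The reduction of (a) to pairs of projections is due to Alhejji
\cite{Al} and is used in \cite[Sec.~2]{AK}. It is obtained there by linear
programming, which we replace by an integral formula. For tensor product bases,
\eqref{C0} is equivalent to the dimension bound proved in \cite[Sec.~3]{AK}.

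\begin{proof}
(a) Fix $t\in\R$ and define down-sets $I_s=\{\alpha>s\}$ and $J_s=\{\beta\ge t-s\}$.
Then
\[
 \alpha=\int_\R(1_{I_s}-1_{s<0})\,ds,\qquad
 \beta-t=\int_\R(1_{J_s}-1_{s\ge0})\,ds,\qquad
 (\alpha+\beta-t)_+=\int_\R1_{I_s\cap J_s}\,ds .
\]
By the first two identities,
$D_\alpha+CD_\beta C^*-t\id=\int(\Pi_{I_s}+C\Pi_{J_s}C^*-\id)\,ds$.
Sublinearity and Lemma~\ref{lem:proj} give
\[
 \tr(D_\alpha+CD_\beta C^*-t\id)_+\le\int_\R\|C_{I_s,J_s}\|_1\,ds .
\]
Under \eqref{C1}, the third identity bounds the right-hand side by
$\sum_x(\alpha(x)+\beta(x)-t)_+$, and \eqref{eq:tail} applies. Conversely, for
$\alpha=1_I$, $\beta=1_J$ and $t=1$, the inequality in \eqref{eq:tail} is \eqref{C1},
by Lemma~\ref{lem:proj}.

(b) For necessity take $\alpha=1_I$ and $\beta=1_J$ with $I\cap J\neq P$. The product
of the $|I\cap J|+1$ largest singular values of $\Pi_IC\Pi_J$ must vanish, which is
\eqref{C0}.

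For sufficiency we may assume $\alpha,\beta>0$, by continuity. Put $a=\log\alpha$ and
$b=\log\beta$. The first half of the proof of \cite[Thm.~3]{GW} shows, for every
unitary $C$, that
\[
 \sum_{i=1}^k\log\sigma_i(D_\alpha CD_\beta)\le
 \max\{a(S)+b(T): |S|=|T|=k,\ \det C_{S,T}\ne0\}.
\]
Let $t$ be the $k$th largest entry of $a+b$, and form $I_s,J_s$ from $a,b$ as above.
If $\det C_{S,T}\neq0$, then \eqref{eq:count} yields
\[
 a(S)+b(T)-kt=\int_\R\big(|S\cap I_s|+|T\cap J_s|-k\big)\,ds
 \le\int_\R|I_s\cap J_s|\,ds=\lambda_{[k]}(D_{a+b})-kt .
\]
This is the $k$th inequality. Taking determinants gives equality for $k=|P|$.

(c) The difference of the two sides is bilinear in $(\alpha,\beta)$ and vanishes if
either function is constant. At $(1_I,1_J)$ it equals $\|C_{I,J}\|_2^2-|I\cap J|$.
\end{proof}

The next two examples show that all implications in Lemma~\ref{lem:rank} are strict.
Note that the conditions are automatic when $I\subseteq J$ or $J\subseteq I$.

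\begin{example}
Let $P=\{o,p,q,u\}\cong[2]\times[2]$, with $o<p<u$ and $o<q<u$. The only non-nested
down-sets are $I=\{o,p\}$ and $J=\{o,q\}$. Let $\tau,\tau'$ be the permutation
matrices of the transpositions $(o\,u)$ and $(p\,q)$. They are commuting
involutions, so $C=\cos\theta\,\tau+i\sin\theta\,\tau'$ is unitary. Here
$C_{I,J}=C_{J,I}=i\sin\theta\,\id_2$. Thus \eqref{C0}, \eqref{C1} and \eqref{C2} say,
respectively,
\[
 \sin\theta=0,\qquad|\sin\theta|\le\tfrac12,\qquad|\sin\theta|\le\tfrac1{\sqrt2}.
\]
Moreover, \eqref{C1} holds for all unitaries near $\tau$, while every
LU-approximable unitary lies in the null set $\{\det C_{I,J}=0\}$.
\end{example}

\begin{example}
Let $P=\{1,2,3,4\}$, where the only relations are that $1$ and $2$ lie below $3$ and
$4$. Every product $C=LU$, and hence every limit of such products, satisfies
\[
 (C_{34}C_{11}-C_{31}C_{14})(C_{43}C_{22}-C_{42}C_{23})=C_{13}C_{32}C_{24}C_{41}.
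\]
Indeed, both sides equal $L_{11}L_{22}L_{32}L_{41}U_{11}U_{22}U_{13}U_{24}$. The
permutation matrix with $C_{13}=C_{32}=C_{24}=C_{41}=1$ violates this identity. It
satisfies \eqref{C0}, because $C_{12}=C_{21}=0$ and both $C_{\{1,2,3\},\{1,2,4\}}$
and $C_{\{1,2,4\},\{1,2,3\}}$ have a zero row.
\end{example}

We turn to more summands. Call a set $\cG$ of unitaries in $\C^{P\times P}$ a
\emph{Ky Fan family} if \eqref{eq:main} holds for all $m$, all $V_j\in\cG$ and all
order-decreasing $\alpha_j$. By Theorem~\ref{thm:two}(a), a pair $\{V,W\}$ is a Ky Fan
family exactly when $V^*W$ satisfies \eqref{C1}. In general, the width of $P$ bounds
the number of summands that must be tested.

\begin{theorem}[Reduction to the width]\label{thm:width}
Let $P$ have width $w$. Then $\cG$ is a Ky Fan family if and only if \eqref{eq:main}
holds whenever $m=w$, $V_j\in\cG$ and $\alpha_j=c_j1_{I_j}$ with $c_j\ge0$ and
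down-sets $I_j$.

In particular, for $w\le2$, the set $\cG$ is a Ky Fan family if and only if $V^*W$
satisfies \eqref{C1} for all $V,W\in\cG$.
\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency, fix an orthogonal projection $Q$ of rank $k$. By
Dilworth's theorem, $P$ is a disjoint union of chains $P_1,\dots,P_w$. The compact
convex set
\[
 \Delta=\Big\{t\in\prod_{l=1}^w[0,|P_l|]:\ \sum_lt_l=k\Big\}
\]
has dimension at most $w-1$. As in \cite{WZ}, we fill each chain from the bottom. For
$t\in\Delta$, let $q_t:P\to[0,1]$ take the value $\min\{t_l,i\}-\min\{t_l,i-1\}$ at the
$i$th smallest element of $P_l$. Then $q_t(P)=k$, and for a down-set $I$ the quantity
$q_t(I)=\sum_l\min\{t_l,|I\cap P_l|\}$ is concave in $t$.

An order-decreasing $\gamma$ takes its $k$ largest values on some down-set, whose
indicator is one of the $q_t$. Therefore
\begin{equation}\label{eq:fill}
 \max_{t\in\Delta}\langle\gamma,q_t\rangle=\lambda_{[k]}(D_\gamma).
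\end{equation}
For $V\in\cG$ and a down-set $I$, consider the compact convex set
\[
 \Delta(V,I)=\{t\in\Delta:\ q_t(I)\ge\tr QV\Pi_IV^*\}.
\]
Take any $w$ pairs $(V_j,I_j)$. The hypothesis, Ky Fan's maximum principle and
\eqref{eq:fill} show that
\[
 \max_{t\in\Delta}\sum_{j=1}^wc_j\big(q_t(I_j)-\tr QV_j\Pi_{I_j}V_j^*\big)\ge0
\]
for every probability vector $c$. The sum is continuous and concave in $t$ and linear
in $c$. By the minimax theorem, a single $t$ works for all $c$, so the sets
$\Delta(V_j,I_j)$ have a common point. Helly's theorem now gives a point $t$ that lies
in every $\Delta(V,I)$.

Since $q_t(P)=\tr Q$, it follows that $\tr QVD_\alpha V^*\le\langle\alpha,q_t\rangle$
for all $V\in\cG$ and all order-decreasing $\alpha$. Sum this over the $m$ summands,
apply \eqref{eq:fill}, and maximize over $Q$. This gives the $k$th inequality in
\eqref{eq:main}. The two sides of \eqref{eq:main} have the same total, so
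majorization follows. The last assertion follows from Theorem~\ref{thm:two}(a).
\end{proof}

At width three, even pairwise LU-approximability is insufficient, as we will see in
Section~\ref{sec:no}. The following criterion applies to posets of any width.

\begin{theorem}[Refined Ky Fan majorization for many summands]\label{thm:span}
Let $\cG$ be a set of unitaries such that $V^*W$ satisfies \eqref{C0} for all
$V,W\in\cG$. Suppose that, for each $k$, the vectors $\hat Ve_R$ with $V\in\cG$ and
$R$ a down-set of size $k$ span $\wedge^k\C^P$. Then $\cG$ is a Ky Fan family.
\end{theorem}
\begin{proof}
As in \cite{GW}, we work with additive compounds. We will bound them by commuting
operators that do not depend on the bases. Fix $k$, and for each down-set $R$ of
size $k$ put
\[
 \cH_R=\operatorname{span}\{\hat We_R:W\in\cG\}.
\]
Let $V\in\cG$ and $|S|=k$, and suppose that $\hat Ve_S$ is not orthogonal to $\cH_R$.
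Then $\det(V^*W)_{S,R}\ne0$ for some $W\in\cG$. Taking $T=J=R$ in \eqref{eq:count}
gives
\begin{equation}\label{eq:dom}
 |S\cap I|\le|R\cap I|\quad\text{for all down-sets }I.
\end{equation}
Hence $\alpha(S)\le\alpha(R)$ for every order-decreasing $\alpha$. If $S$ is itself a
down-set, then \eqref{eq:dom} with $I=S$ forces $S=R$. So the spaces $\cH_R$ are
mutually orthogonal, and by assumption
\[
 \wedge^k\C^P=\bigoplus_R\cH_R .
\]

Let $Z_\alpha$ be the Hermitian operator that acts on $\cH_R$ as the scalar
$\alpha(R)$. Let $A=VD_\alpha V^*$ with $V\in\cG$ and $\alpha$ order-decreasing. If
$\alpha(S)>s$, then $\hat Ve_S$ is orthogonal to every $\cH_R$ with $\alpha(R)\le s$.
Thus the spectral projections satisfy
$1_{(s,\infty)}(A^{[k]})\le1_{(s,\infty)}(Z_\alpha)$ for all $s$. Integrating over
$s\ge s_0$, with $s_0$ below both spectra, gives
\[
 (VD_\alpha V^*)^{[k]}\le Z_\alpha .
\]
The right-hand side is linear in $\alpha$ and independent of $V$. With
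$\gamma=\sum_j\alpha_j$ we conclude that
\[
 \lambda_{[k]}\Big(\sum_jV_jD_{\alpha_j}V_j^*\Big)
 =\lambda_{\max}\Big(\sum_j(V_jD_{\alpha_j}V_j^*)^{[k]}\Big)
 \le\lambda_{\max}(Z_\gamma)\le\lambda_{[k]}(D_\gamma).
\]
Equality holds for $k=|P|$, which proves \eqref{eq:main}.
\end{proof}

The Cauchy--Schwarz argument of \cite[Thm.~2]{GW} and \cite{WZ} transfers these
results to singular values.

\begin{corollary}[Singular values]\label{cor:sv}
Let $\cG,\cG'$ be Ky Fan families, $V_j\in\cG$, $W_j\in\cG'$, and let $\alpha_j\ge0$ be
order-decreasing. Then
$\sigma\big(\sum_jV_jD_{\alpha_j}W_j^*\big)\prec_w\sum_j\alpha_j$.
\end{corollary}
\begin{proof}
The sum equals $XY^*$ for the block rows $X=(V_jD_{\alpha_j}^{1/2})_j$ and
$Y=(W_jD_{\alpha_j}^{1/2})_j$. For isometries $E,F:\C^k\to\C^P$ and
$\gamma=\sum_j\alpha_j$,
\[
 |\tr E^*XY^*F|\le\big(\lambda_{[k]}(XX^*)\,\lambda_{[k]}(YY^*)\big)^{1/2}
 \le\lambda_{[k]}(D_\gamma).
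\]
The maximum of the left-hand side is $\sum_{i\le k}\sigma_i(XY^*)$.
\end{proof}

\section{Applications to tensor products and powers}

We index the standard orthonormal bases of $\C^a\otimes\C^b$, $\wedge^r\C^n$ and
$\Sym^r\C^n$ by $[a]\times[b]$, by the strictly increasing tuples in $[n]^r$, and by
the nondecreasing tuples in $[n]^r$. Each index set carries the componentwise order.
For unitary $g,h$, the matrices $g\otimes h$, $\wedge^rg$ and $\Sym^rg$ are
LU-approximable \cite[Lem.~4 and proof of Cor.~3]{GW}. Each of these three families
is a group, so within each of them $V^*W$ always satisfies \eqref{C0}.

The next lemma is a consequence of classical decompositions of exterior algebras; see
Kostant \cite{Ko} and Howe \cite[Ch.~4]{Ho}. We include a short version of Kostant's
Casimir argument.

\begin{lemma}\label{lem:span}
The groups $\{g\otimes h\}$, $\{\wedge^2g\}$ and $\{\Sym^2g\}$ have the spanning
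property of Theorem~\ref{thm:span}.
\end{lemma}
\begin{proof}
Let $\cV$ be $\wedge^2\C^n$ or $\Sym^2\C^n$. Regard $\wedge^k\cV$ as a subspace of
$(\C^n)^{\otimes2k}$, with tensor positions $1,1',\dots,k,k'$. Let $E_{ij}$ be the sum,
over all positions, of the matrix unit $|i\rangle\langle j|$ acting at that position.
Then
\[
 \Omega:=\sum_{i,j}E_{ji}E_{ij}=2kn\,\id+2\sum_{\{u,v\}}(u\,v),
\]
where $(u\,v)$ swaps two distinct positions. On $\wedge^k\cV$, all swaps $(p\,p')$ act
as the same sign. For $p\ne q$ the product $(p\,q)(p'\,q')$ acts as $-1$, and hence so
does $(p\,q')(p'\,q)$. It follows that $(p\,q)+(p'\,q')$ and $(p\,q')+(p'\,q)$
annihilate $\wedge^k\cV$. Thus $\Omega$ is a scalar on $\wedge^k\cV$.

From $[E_{ij},E_{ji}]=E_{ii}-E_{jj}$ we obtain
\[
 2\sum_{i<j}E_{ij}^*E_{ij}=\Omega-\sum_iE_{ii}^2-\sum_{i<j}(E_{ii}-E_{jj}).
\]
On $\wedge^k\cV$ the right-hand side is diagonal in the basis $(e_S)$. So the common
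kernel of the $E_{ij}$ with $i<j$ is spanned by the vectors $e_S$ that it contains.

Suppose that $S$ is not a down-set. Then there are $x\in S$ and $y\in P\setminus S$
such that $y$ arises from $x$ by lowering one entry from $i+1$ to $i$. The coefficient
of $e_{(S\setminus\{x\})\cup\{y\}}$ in $E_{i,i+1}e_S$ is nonzero, so $e_S$ is not in the
common kernel. Every highest weight vector is therefore a combination of vectors
$e_R$ with $R$ a down-set. The orthogonal complement of the span of all $\hat Ve_R$ is
invariant under $U(n)$ and contains no highest weight vector. Hence it is zero.

For $\cV=\C^a\otimes\C^b$, define $E_{ij}$ on the unprimed positions and $E'_{ij}$ on
the primed ones. The two resulting operators satisfy
\[
 \Omega+\Omega'=k(a+b)\id+2\sum_{p<q}\big((p\,q)+(p'\,q')\big),
\]
which is again a scalar on $\wedge^k\cV$. The rest of the argument applies to
$U(a)\times U(b)$, using both sets of operators.
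\end{proof}

\begin{theorem}[Ky Fan families]\label{thm:yes}
The following are Ky Fan families:
\begin{enumerate}
\item[(a)] $\{g\otimes h:g\in U(a),\,h\in U(b)\}$, for all $a,b$;
\item[(b)] $\{\wedge^rg:g\in U(n)\}$, if $\min\{r,n-r\}\le2$;
\item[(c)] $\{\Sym^rg:g\in U(n)\}$, if $r\le2$, or $n\le2$, or $r=n=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) and the cases $r=2$ follow from Theorem~\ref{thm:span} and
Lemma~\ref{lem:span}. The poset is a chain if $r=1$, if $r\ge n-1$ in (b), and if
$n\le2$ in (c). For $\Sym^3\C^3$ it is the union of the two chains
\[
 111<112<122<222<223<233<333\quad\text{and}\quad113<123<133 .
\]
All these cases are covered by Theorem~\ref{thm:width}.

It remains to treat $r=n-2$ in (b). Identify increasing tuples with subsets of $[n]$.
Then $S\le T$ means $|S\cap[i]|\ge|T\cap[i]|$ for all $i$. Consequently,
$S\mapsto\tilde S=\{n+1-i:i\notin S\}$ is an order isomorphism onto the poset for
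$\wedge^2\C^n$. Define the unitary $\tilde g$ by
$\tilde g_{ij}=\overline{g_{n+1-i,\,n+1-j}}$. Jacobi's identity for complementary
minors reads
\[
 \det g_{S,T}=\epsilon_S\epsilon_T\,\det g\,\det\tilde g_{\tilde S,\tilde T},
 \qquad\epsilon_S=(-1)^{\sum_{i\in S}i}.
\]
So $\wedge^{n-2}g$ agrees with $\wedge^2\tilde g$ up to a phase and conjugation by a
fixed diagonal sign matrix. Neither affects \eqref{eq:main}.
\end{proof}

\begin{corollary}[Monotone functions of two tensor factors]
Let $A_j\in\C^{a\times a}$ and $B_j\in\C^{b\times b}$ be Hermitian, and let
$f_j:\R^2\to\R$ be nondecreasing in each variable. Then, for every $m$,
\[
 \lambda\Big(\sum_{j=1}^mf_j(A_j\otimes\id,\id\otimes B_j)\Big)\prec
 \Big(\sum_{j=1}^mf_j\big(\lambda_x(A_j),\lambda_y(B_j)\big)\Big)_{(x,y)\in[a]\times[b]} .
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:yes}(a) to $\alpha_j(x,y)=f_j(\lambda_x(A_j),\lambda_y(B_j))$.
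\end{proof}

The choice $f_j(s,t)=s_+t_+$ recovers \cite{WZ} for positive matrices. Nonnegative
combinations of the product spectra treated there all satisfy
$\alpha(1,1)+\alpha(2,2)\ge\alpha(1,2)+\alpha(2,1)$. They therefore do not cover
functions such as $\max\{s,t\}$ or $\sqrt{(s+t)_+}$.

\begin{corollary}[Sums of exterior and symmetric powers]\label{cor:powers}
Let $F=\wedge^r$ or $F=\Sym^r$, with $r,n$ as in Theorem~\ref{thm:yes} and with index
set $P$. For every $m$ and all $A_1,\dots,A_m\in\C^{n\times n}$,
\[
 \sigma\Big(\sum_{j=1}^mF(A_j)\Big)\prec_w
 \Big(\sum_{j=1}^m\sigma_{i_1}(A_j)\cdots\sigma_{i_r}(A_j)\Big)_{i\in P}.
\]
For positive semidefinite $A_j$ the relation holds with $\prec$.
\end{corollary}
\begin{proof}
Applying $F$ to a singular value decomposition of $A_j$ gives
$F(A_j)=F(g_j)D_{\alpha_j}F(h_j)^*$, where $\alpha_j(i)=\prod_l\sigma_{i_l}(A_j)$ is
order-decreasing. Now use Corollary~\ref{cor:sv}. In the positive case, take $h_j=g_j$
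and use \eqref{eq:main}.
\end{proof}

\section{Obstructions for three summands}\label{sec:no}

For positive semidefinite $A$, write $A^\downarrow=\diag\lambda(A)$. A \emph{Schur
functor} $F$ of degree $r$ sends $A$ to the restriction of $A^{\otimes r}$ to the
range of a fixed minimal self-adjoint idempotent of $\C[\mathfrak S_r]$. Examples are
$\wedge^r$ and $\Sym^r$.

\begin{theorem}[Failure in degree at least three]\label{thm:no}
Let $r\ge3$. Suppose that
\begin{enumerate}
\item[(a)] $F=\Sym^r$ and $n\ge4$, or
\item[(b)] $F$ is any Schur functor of degree $r$ and $n\ge r+3$.
\end{enumerate}
Then there are positive semidefinite $A_1,A_2,A_3\in\C^{n\times n}$ with
\[
 \lambda\Big(\sum_{j=1}^3F(A_j)\Big)\not\prec\lambda\Big(\sum_{j=1}^3F(A_j^\downarrow)\Big).
\]
\end{theorem}

Together with Corollary~\ref{cor:powers}, this proves the table in the introduction.
It also shows that a Schur functor satisfies the relation for all $m$ and all $n$
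exactly when its degree is at most two.

The counterexamples are small rotations of an aligned configuration, in the following
setting. Let $P\subset\Z^3$ be finite, let $u_1,u_2,u_3$ be the unit vectors, and read
their indices modulo $3$. An \emph{edge of direction $i$} is a pair $e=(x,x+u_i)$ of
points of $P$. Given a number $f_e>0$ for each edge, define
\[
 X_i=\sum_{e=(x,x+u_i)}f_e\big(|x+u_i\rangle\langle x|-|x\rangle\langle x+u_i|\big).
\]
Fix $z\in P$ such that $y_i:=z+u_i\in P$ for $i=1,2,3$. Finally, let
$\ell_j(x)=\sum_{i\ne j}c_{ji}(x_i-z_i)$ with positive integers $c_{ji}$.

\begin{lemma}\label{lem:pert}
Assume that every edge $(x,y)$ of direction $i$ with $x\ne z$, $\ell_{i-1}(x)\le0$ and
$\ell_{i+1}(x)\le0$ satisfies $y=z$ or $\min_j\ell_j(y)<0$. Then there are $N>1$ and
$w_1,w_2,w_3,\varepsilon>0$ such that, with $\alpha_j=w_jN^{-\ell_j}$, the matrix
\[
 H(\varepsilon)=\sum_{i=1}^3\exp(\varepsilon X_i)\,D_{\alpha_{i-1}}\exp(-\varepsilon X_i)
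\]
satisfies $\tr(H(\varepsilon)-\id)_+>\tr(H(0)-\id)_+$.
\end{lemma}
\begin{proof}
Put $\alpha=\alpha_1+\alpha_2+\alpha_3$. As $N\to\infty$, the matrix
$(N^{-\ell_j(y_i)})_{i,j}$ tends to the identity. For large $N$ we can thus choose
$w_j=w_j(N)\to1$ such that $\alpha(y_i)=1$ for all $i$. Then $\alpha(z)\to3$. Let
$B=\{\alpha>1\}$ and $M=\{\alpha=1\}$.

\emph{Expansion for fixed $N$.} Along an edge $e$ of direction $i$, the function
$\alpha_i$ is constant, while $\alpha_{i-1}$ and $\alpha_{i+1}$ drop by positive
amounts $\delta_e$ and $\delta'_e$. We have
$H(\varepsilon)=D_\alpha+\varepsilon H_1+\varepsilon^2H_2+O(\varepsilon^3)$ with
\[
 H_1=\sum_i[X_i,D_{\alpha_{i-1}}],\qquad
 H_2=\tfrac12\sum_i\big[X_i,[X_i,D_{\alpha_{i-1}}]\big].
\]
The only nonzero entries of $H_1$ are $(H_1)_{xy}=(H_1)_{yx}=f_e\delta_e$ for edges
$e=(x,y)$. Such an edge contributes $-f_e^2\delta_e$ to $(H_2)_{xx}$ and
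$f_e^2\delta_e$ to $(H_2)_{yy}$. Off the diagonal, $H_2$ only connects points that
differ by $\pm2u_i$.

Since $\alpha$ drops along every edge, the block of $H_1$ on each level set of
$\alpha$ vanishes. For $x,x'$ in the same level set, put
\[
 K_{xx'}=(H_2)_{xx'}+\sum_{y:\,\alpha(y)\ne\alpha(x)}
 \frac{(H_1)_{xy}(H_1)_{yx'}}{\alpha(x)-\alpha(y)} .
\]
By degenerate perturbation theory \cite[Ch.~II, \S2.3]{Ka}, the eigenvalues of
$H(\varepsilon)$ near a value $a$ of $\alpha$ are
$a+\varepsilon^2\kappa+o(\varepsilon^2)$, where $\kappa$ runs through the eigenvalues
of the block of $K$ on $\{\alpha=a\}$. Therefore
\begin{equation}\label{eq:second}
 \tr(H(\varepsilon)-\id)_+-\tr(H(0)-\id)_+
 =\varepsilon^2\Big(\sum_{x\in B}K_{xx}+\tr(K_{M,M})_+\Big)+o(\varepsilon^2).
\end{equation}
An edge $e=(x,y)$ of direction $i$ contributes $-\omega_e$ to $K_{xx}$ and $\omega_e$
to $K_{yy}$, where
\[
 \omega_e=f_e^2\,\frac{\delta_e\delta'_e}{\delta_e+\delta'_e}
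 \le f_e^2\min\{\alpha_{i-1}(x),\alpha_{i+1}(x)\}.
\]

\emph{The coefficient for large $N$.} Write $f_i$ for the number attached to the edge
$(z,y_i)$. For this edge, $\delta_e,\delta'_e\to1$ and $\omega_e\to f_i^2/2$. Every
other edge that does not end in $B$ has $\omega_e=O(1/N)$. Indeed, $z$ and all points
with $\min_j\ell_j<0$ lie in $B$ for large $N$. So the assumption forces
$\ell_{i-1}(x)\ge1$ or $\ell_{i+1}(x)\ge1$ for such an edge.

No edge enters $B$ from outside, and the contributions of edges within $B$ cancel in
$\sum_{x\in B}K_{xx}$. Hence
\begin{equation}\label{eq:diag}
 \sum_{x\in B}K_{xx}\to-\tfrac12\sum_if_i^2,\qquad K_{y_iy_i}\to\tfrac12f_i^2 .
\end{equation}
For $i\ne l$, the only possible common neighbours of $y_i$ and $y_l$ are $z$ and
$v=z+u_i+u_l$. The contribution of $z$ to $K_{y_iy_l}$ tends to $f_if_l/(1-3)$. The
contribution of $v$ is bounded by a constant times
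\[
 \frac{\alpha_{l-1}(y_i)\,\alpha_{i-1}(y_l)}{1-\alpha(v)} .
\]
This tends to zero, because $\alpha(v)\to0$ and the congruences $l-1\equiv i$ and
$i-1\equiv l$ cannot both hold. So the principal submatrix of $K_{M,M}$ on
$\{y_1,y_2,y_3\}$ tends to
\[
 K_\infty=\frac12\diag(f_1,f_2,f_3)
 \begin{pmatrix}1&-1&-1\\-1&1&-1\\-1&-1&1\end{pmatrix}\diag(f_1,f_2,f_3).
\]
The middle matrix has eigenvalues $2,2,-1$. Thus $K_\infty$ has a negative eigenvalue,
and $\tr(K_\infty)_+>\tr K_\infty=\frac12\sum_if_i^2$. By \eqref{eq:diag}, the
coefficient of $\varepsilon^2$ in \eqref{eq:second} is positive for large $N$. Fix
such an $N$, and then take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
We will violate the inequality in \eqref{eq:tail} at some $t>0$. Such a violation
survives padding the $A_j$ with zeros, so it suffices to take $n=4$ in (a) and $n=r+3$
in (b).

(a) Label a basis vector of $\Sym^r\C^4$ by $x\in\Z^3$, where $x_i$ is the number of
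its factors with index greater than $i$. Then
$P=\{x:r\ge x_1\ge x_2\ge x_3\ge0\}$. The rotation generator
$|i+1\rangle\langle i|-|i\rangle\langle i+1|$ of $\C^4$ acts on $\Sym^r\C^4$ as a
matrix $X_i$ of the above form. Take $z=(2,1,0)$ and
\[
 \ell_1=x_2+x_3-1,\qquad\ell_2=x_1+2x_3-2,\qquad\ell_3=2x_1+x_2-5 .
\]
Since $r\ge3$, all three points $z+u_i$ lie in $P$.

On $P$, the inequality $\ell_j(x)\le0$ is equivalent to $x_i\le z_i$ for both
$i\ne j$. If two of these inequalities hold and $x\ne z$, then $x$ is one of $000$,
$100$, $200$, $110$. An edge starting at one of these points ends at $z$, or at one of
$100,200,300$, where $\ell_1=-1$, or at one of $110,111$, where $\ell_3=-2$. So
Lemma~\ref{lem:pert} applies.

The matrices $D_{\alpha_1},D_{\alpha_2},D_{\alpha_3}$ are the $r$th symmetric powers of
positive multiples of
\[
 \diag(1,1,N^{-1},N^{-2}),\quad\diag(1,N^{-1},N^{-1},N^{-3}),\quad
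 \diag(1,N^{-2},N^{-3},N^{-3}).
\]
These diagonals are nonincreasing. If $A_j$ denotes the correspondingly rotated
matrix, then $H(\varepsilon)=\sum_j\Sym^rA_j$ and $H(0)=\sum_j\Sym^rA_j^\downarrow$.
This proves (a).

(b) First apply Lemma~\ref{lem:pert} with $P=\{0,1\}^3$, $z=0$ and $f_e=c_{ji}=1$. Its
assumption is vacuous, and $X_i$ generates rotations of the $i$th factor of
$(\C^2)^{\otimes3}$. We obtain positive definite $B_{ji}\in\C^{2\times2}$ with
\begin{equation}\label{eq:qubits}
 \tr\Big(\sum_{j=1}^3B_{j1}\otimes B_{j2}\otimes B_{j3}-\id\Big)_+>
 \tr\Big(\sum_{j=1}^3B_{j1}^\downarrow\otimes B_{j2}^\downarrow\otimes
 B_{j3}^\downarrow-\id\Big)_+ .
\end{equation}
This is a positive definite version of the counterexample in \cite{AK}.

Write $\C^{r+3}=\cV_1\oplus\dots\oplus\cV_r$, where the first three summands have
dimension two and the others have dimension one. Put $B_{ji}=1$ for $i>3$, let
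$\tau_i=(r+1)^{r-i}$, and define
\[
 A_j=\bigoplus_{i=1}^rL^{\tau_i}B_{ji}.
\]
For large $L$ we have $A_j^\downarrow=\bigoplus_iL^{\tau_i}B_{ji}^\downarrow$.

Decompose the space on which $F(A_j)$ acts according to the multidegree
$\nu=(\nu_1,\dots,\nu_r)$, where $\nu_i$ counts the tensor factors from $\cV_i$. This
decomposition is orthogonal, and
\[
 \sum_jF(A_j)=\bigoplus_\nu L^{\tau\cdot\nu}G_\nu,\qquad
 \sum_jF(A_j^\downarrow)=\bigoplus_\nu L^{\tau\cdot\nu}G'_\nu .
\]
The matrices $G_\nu$ and $G'_\nu$ are positive definite and independent of $L$. They
have equal traces, since their $j$th summands are unitarily conjugate. The exponents
$\tau\cdot\nu$ are distinct, since the $\nu_i$ are their digits in base $r+1$.

For $\nu^0=(1,\dots,1)$, the corresponding part of $(\C^{r+3})^{\otimes r}$ is
$\cV_1\otimes\dots\otimes\cV_r$ tensored with the regular representation of
$\mathfrak S_r$. Hence $G_{\nu^0}$ and $G'_{\nu^0}$ consist of the same positive number
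of copies of the two sums in \eqref{eq:qubits}.

Now take $t=L^{\tau\cdot\nu^0}$ in \eqref{eq:tail}, with $L$ large. Blocks with a
smaller exponent contribute zero to both sides. Blocks with a larger exponent have all
their eigenvalues above $t$, so they contribute equally to both sides. The block
$\nu^0$ violates the inequality, by \eqref{eq:qubits}.
\end{proof}

\section{Discussion}

For two matrices, Theorem~\ref{thm:two} answers the question of weaker assumptions
raised in \cite[Sec.~5]{GW}. The condition on minors singled out there implies the
refined Horn relation, and hence \eqref{C0}. It is therefore still stronger than the
Ky Fan relation requires.

The poset $\{0,1\}^3$ behind \eqref{eq:qubits} has width three, and tensor products of
unitaries are LU-approximable. So the restriction $w\le2$ in the last part of
Theorem~\ref{thm:width} is sharp, and the spanning hypothesis of
Theorem~\ref{thm:span} cannot be omitted.

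Among the tensor, exterior and symmetric constructions of \cite{GW}, the only case we
cannot decide is $\Sym^r\C^3$ with $r\ge4$. Its poset has width at least three. The
spanning property fails, since $\wedge^2\Sym^r\C^3$ is reducible while there is only
one down-set of size two. Lemma~\ref{lem:pert} does not apply either, because the
poset has only two edge directions.

\end{document}
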